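\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\rB}{\mathrm B}
\newcommand{\sB}{\mathsf B}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\unit}{\mathbf 1}
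\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\Bord}{\mathrm{Bord}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Subsection}[1]{\par\bigskip\noindent\textbf{#1.}\par\nopagebreak}

\title[Gauss sums and fully local abelian Chern--Simons theories]{Categorified Gauss sums, complex multiplication, and fully local abelian Chern--Simons theories in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An even lattice defines an abelian Chern--Simons theory in each dimension $4k-1$. The usual fully local description of this theory is twisted by an invertible finite gauge theory, which depends on a class in the Witt group of finite quadratic forms. We prove that in presentable $\bC$-linear higher categories the twist is trivial for every lattice of even rank, whatever its Witt class. The theory is then generated by a fully dualizable object, which we build from Gauss sums over iterated classifying stacks of elliptic curves with complex multiplication. The whole Witt group leaves at most one nontrivial twist, and for odd $k$ this too disappears with $2$-periodic coefficients. For $k=2$ we obtain, in even rank, a value on the point for the seven-dimensional theory relative to which the six-dimensional $(2,0)$ theory is defined.
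\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Suppose that a topological field theory is given as a boundary theory of an invertible theory. Does it also exist by itself, all the way down to a point? We study this question for the abelian Chern--Simons theories, in all of the dimensions $3,7,11,\dots$ in which they occur.

The question has a precise form in the language of Johnson-Freyd and Scheimbauer \cite{JFS}. A field theory twisted by $T$ is a symmetric monoidal (op)lax transformation $\unit\Rightarrow T$, and a lax theory with trivial twist is an absolute theory. So one has to trivialize $T$, not only on manifolds of top dimension but on the point. In dimension three, $T$ is a Crane--Yetter theory. Among fusion categories the obstruction is its Witt class \cite{DMNO}, which rarely vanishes; see also \cite{KS,FT21}. In dimension seven the same problem sits underneath the main example of \cite{FT14}: the six-dimensional $(2,0)$ theory is expected to be relative to a seven-dimensional Chern--Simons theory, whose own finite description is already twisted.

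We show that almost all of the Witt obstruction disappears, in every dimension at once, in the standard tower whose first terms are complexes, dg categories, and presentable linear $2$-categories. The rest of the introduction states the results and explains the mechanism.

\Subsection{Abelian Chern--Simons theory as a twisted field theory}

Throughout the paper we fix $k\geq1$ and put
$$m=2k,\qquad d=2m-1=4k-1.$$
We write $n\PR$ for the symmetric monoidal $(\infty,n+1)$-category of presentable $\bC$-linear stable $n$-categories \cite{St20,Aoki}, recalled in Section~\ref{sec.sums}. It satisfies $\Omega(n\PR)\simeq(n-1)\PR$, and $0\PR$ consists of complexes of vector spaces. Thus an absolute $d$-dimensional theory takes values in $(d-1)\PR$, and a twist for it takes values in $d\PR$.

A \emph{metric group} is a finite abelian group $F$ with a nondegenerate quadratic form $q:F\to\bC^\times$. A nondegenerate even lattice $L$ gives the metric group $F_L=L^\vee/L$ with $q_L(x)=\exp(\pi i\,x\cdot x)$, and all metric groups arise in this way \cite{Wall}. The form $q$ determines a Pontryagin square $\alpha_q:\rB^mF\to \rB^{2m}\bC^\times$, which we read as a local system of invertible objects of $d\PR$. Its colimit is the \emph{categorified Gauss sum}
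$$T(F,q)=\sum_{x\in\rB^mF}\alpha_q(x)\ \in\ d\PR,$$
a finite path integral in the sense of \cite{FHLT}. We abbreviate $T(L)=T(F_L,q_L)$. The base point of $\rB^mF$ gives a morphism
$$D_L:\unit\longrightarrow T(L),$$
the Dirichlet boundary condition. It classifies an oplax twisted field theory (Section~\ref{sec.qft}). As is customary \cite{Walker,FHLT}, we take this twisted theory as the definition of $d$-dimensional Chern--Simons theory with lattice $L$. For $k=1$ it is Walker's description of the Reshetikhin--Turaev theory of a pointed modular category.

\Subsection{Removing the twist}

A Lagrangian subgroup of $F$ trivializes $T(F,q)$. Most metric groups have none: their Witt group has a nonzero summand for every prime. Our first theorem says that this makes almost no difference.

\begin{theorem}\label{thm.twist}
For every $k\geq 1$ there is an invertible object $\tau_k\in d\PR$ with $\tau_k^{\otimes2}\simeq\unit$ such that
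$$T(L)\simeq\tau_k^{\otimes\rank L}$$
for every even lattice $L$. In particular $T(L)\simeq\unit$ whenever $L$ has even rank. Equivalently, $T(F,q)\simeq\unit$ whenever $F/2F$ has even dimension, for example whenever $F$ has odd order.

If $k$ is odd, then $\tau_k$ becomes trivial after extending scalars to $\bC[u^{\pm1}]$ with $|u|=2$.
\end{theorem}

Choose an equivalence $T(L)\simeq\unit$. Its composite with $D_L$ is an endomorphism of $\unit\in d\PR$, that is, an object $X_L\in(d-1)\PR$. Another choice multiplies $X_L$ by an invertible object.

\begin{theorem}\label{thm.point}
Let $L$ be an even lattice of even rank.
\begin{enumerate}
\item The object $X_L\in(d-1)\PR$ is fully dualizable.
\item Its product with its dual is the finite gauge theory
$$X_L^\vee\otimes X_L\simeq\sum_{x\in\rB^{m-1}F_L}(\Omega\alpha_{q_L})(x).$$
\item Suppose that $L$ is definite of rank two. There is an elliptic curve $E=(L\otimes\bR)/L$ with an endomorphism $\omega\notin\bZ$ such that, for a suitable trivialization and sign,
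$$X_L\simeq\sum_{x\in\rB^{m-1}E}\cP(x,\omega x)^{\pm1},$$
where $\cP:\rB^{m-1}E\times\rB^{m-1}E\to\rB^{d}\Gm$ is the delooped Poincar\'e bundle.
\end{enumerate}
If $k$ is odd, \textup{(1)} and \textup{(2)} hold over $\bC[u^{\pm1}]$ for lattices of any rank.
\end{theorem}

Part (2) is the form that the identity ``Turaev--Viro $=|$Reshetikhin--Turaev$|^2$'' takes on a point. Neither theorem uses the Cobordism Hypothesis \cite{Lur09}. It enters only in the translation into field theories.

\begin{corollary}\label{cor.qft}
Assume the Cobordism Hypothesis, and let $L$ have even rank. Then Chern--Simons theory with lattice $L$ is an absolute fully extended field theory
$$\Bord_d^{\mathrm{fr}}\longrightarrow(d-1)\PR.$$
More generally, let $\Bord^{\mathcal G}$ be any symmetric monoidal $(\infty,d)$-category over $\Bord_d^{\mathrm{fr}}$, for instance one of framed bordisms with further geometry. Then the space of lax $T(L)$-twisted field theories on $\Bord^{\mathcal G}$ is equivalent to the space of absolute theories $\Bord^{\mathcal G}\to(d-1)\PR$.
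\end{corollary}

Here is the idea. A Lagrangian in $P$ is a map $N\to P$ on which the action is trivialized and whose cofiber is dual to $N$. For finite groups this forces $|P|=|N|^2$. An elliptic curve escapes this count, because it is self-dual with a shift: its Cartier dual is $E[-1]$. The isogeny $\omega-\bar\omega$ has a finite kernel $F$, and so gives a fiber sequence
$$\rB^{m-1}E\longrightarrow\rB^{m}F\longrightarrow\rB^mE$$
whose outer terms are dual. It behaves like a Lagrangian even if $F$ has prime order. The Fourier--Mukai transform takes over the role that the orthogonality of characters plays in a finite Gauss sum.

\begin{example}
Take $k=2$ and let $L$ be the root lattice of a simply-laced Lie algebra $\mathfrak g$. This is the input for the seven-dimensional theory $\alpha_{\mathfrak g}$ of \cite{FT14}. Theorem~\ref{thm.point} gives it a value on the point for $\mathfrak g$ of type $A_{2r}$, $D_{2r}$, $E_6$ or $E_8$. For the remaining types it does so after adding one $\mathfrak u(1)$ factor. For $\mathfrak{su}(3)$ we have $F=\bZ/3$, and the point is a Gauss sum over $\rB^3E$ with $E=\bC/\bZ[\zeta_3]$. Having $\alpha_{\mathfrak g}$ as an absolute theory allows it to serve in turn as a twist in the sense of \cite{JFS}.
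\end{example}

\begin{remark}
In dimension three, toral Chern--Simons theory was described as an anomalous fully local theory in \cite{FHLT}, and Henriques \cite{Hen} proposed an operator-algebraic value on the point. Freed, Scheimbauer and Teleman \cite{FST} localize all Reshetikhin--Turaev theories by adjoining to the $3$-category of fusion categories new summands, indexed by an extension of the Witt group. They also report that Johnson-Freyd and Reutter have announced universal targets in higher dimensions. Here nothing is adjoined: the generators exist in a target that was defined for other reasons. For $k>1$, the classical action was constructed in \cite{HS} and fully extended in \cite{FSS}, and Monnier \cite{Mon} constructed non-extended quantum theories. We do not know of an earlier absolute, fully local construction for $k>1$ and a nonzero Witt class.
\end{remark}

\begin{remark}
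Several ideas are borrowed. The quadratic form on the kernel of an isogeny is an instance of Ranicki's boundary construction \cite{Ran}, in the formulation of \cite{CDH}. Skew biextensions of abelian varieties were studied by Polishchuk \cite{Pol}. Those of unipotent groups in characteristic $p$ were used to produce metric groups by Datta \cite{Datta}, following Drinfeld. For finite groups, Proposition~\ref{prop.orth} is a form of the categorified Fourier transform of \cite{BCSY}. A general Cartier duality at all categorical levels has been announced by Scholze and Stefanich (see \cite{RC}); we prove the case that we need.
\end{remark}

\begin{remark}
We do not decide whether $\tau_k$ is trivial over $\bC$, nor over $\bC[u^{\pm1}]$ when $k$ is even. We treat only framed bordisms, and we say nothing about nonabelian theories in dimension three. The proofs use derived categories in an essential way, so they do not conflict with the obstruction in \cite{FT21}.
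\end{remark}

\Subsection{Organization of the paper}

Section~\ref{sec.sums} sets up the target and the calculus of sums over stacks. Section~\ref{sec.orth} proves orthogonality of characters at all categorical levels. Section~\ref{sec.gauss} defines the Gauss sums and gives a criterion for their triviality. We apply the criterion in Section~\ref{sec.lagr} to prove Theorem~\ref{thm.twist}. Section~\ref{sec.qft} deduces Theorem~\ref{thm.point} and Corollary~\ref{cor.qft} from the one-sided dualizability criterion of \cite{JFS}.

\section{Presentable higher categories and sums over stacks}\label{sec.sums}

The material in this section is part of Stefanich's higher sheaf theory \cite{St20,St25}. We include proofs of the few facts that we use. From now on ``category'' means $(\infty,1)$-category, and all tensor and fiber products are derived.

Let $\PR$ be the category of $\aleph_1$-compactly generated presentable categories and of functors preserving colimits and $\aleph_1$-compact objects. It is itself a commutative algebra in $\PR$ \cite{Aoki}.

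\begin{definition}
For an $E_\infty$-ring $R$, put $\cV_0(R)=\Mod_R$ and $\cV_{n+1}(R)=\Mod_{\cV_n(R)}(\PR)$. Put $\cV_n=\cV_n(\bC)$.
\end{definition}

For $n\geq1$, an object of $\cV_n$ is a category enriched in $\cV_{n-1}$. It has an underlying $(\infty,n)$-category, obtained by keeping the $\aleph_1$-compact objects and replacing each hom object by its underlying $(\infty,n-1)$-category. The induction starts with the space $\Map(\bC,V)$ underlying a complex $V$. We define $n\PR$ to be the $(\infty,n+1)$-category underlying the unit $\cV_n\in\cV_{n+1}$. Then $\Omega(n\PR)\simeq(n-1)\PR$ and $\Omega^{n+1}\Pic\cV_n(R)\simeq\mathrm{GL}_1(R)$.

An \emph{affine} is a derived affine scheme almost of finite presentation over $\bC$. A \emph{stack} is a higher Artin stack on affines which is quasi-compact and has quasi-compact iterated diagonals. Stacks are closed under fiber products. They include the $\pi$-finite spaces and the classifying stacks $\rB^jE$ of an elliptic curve. For a stack $X$ over a stack $S$ and for $\cL\in\cV_{n+1}(S)$, we set
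$$\cV_n(X)=\lim_{U\to X}\cV_n(U),\qquad \Gamma(X,\cL)=\lim_{U\to X}\cL(U),$$
where $U$ runs over affines. Thus $\cV_0(X)=\QCoh(X)$ and $\Gamma(X,\unit)=\cV_n(X)$.

\begin{lemma}\label{lem.sharp}
Let $n\geq1$.
\begin{enumerate}
\item For $\cL\in\cV_{n+1}(S)$ and $f:X\to Y$ over $S$, the pullback $f^*:\Gamma(Y,\cL)\to\Gamma(X,\cL)$ has a left adjoint $f_\sharp$, which satisfies base change and the projection formula. If $f$ is affine, then $f_\sharp$ is also right adjoint to $f^*$.
\item The functor $\cV_n$ satisfies \'etale descent.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a map of affines given by $R\to R'$. The category $\mathcal B=\cV_{n-1}(R')$ consists of the modules over a commutative algebra in $\cV_{n-1}(R)$, namely $R'$ if $n=1$ and $\cV_{n-2}(R')$ otherwise. Such a category is self-dual over $\cV_{n-1}(R)$, the pairing being its tensor product followed by the forgetful functor \cite[\S4.8.4]{HA}. So $\mathcal B$ is a commutative Frobenius algebra in $\cV_n(R)$. It follows that the forgetful functor $\cV_n(R')=\Mod_{\mathcal B}(\cV_n(R))\to\cV_n(R)$ is both left and right adjoint to pullback. These adjunctions are $\cV_n(R)$-linear and compatible with base change in $R$. Tensoring them with $\cL(R)$ proves (1) for affines.

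If only $Y$ is affine, put $f_\sharp M=\colim_{U\to X}(U\to Y)_\sharp (M|_U)$. This is a left adjoint to $f^*$. It satisfies the projection formula termwise, and it satisfies base change because colimits of presheaves are universal. By base change these functors glue over a general $Y$.

By (1) and \cite[Corollary 4.7.5.3]{HA}, (2) holds as soon as pullback along an \'etale cover $R\to R'$ is conservative on $\cV_n$. For $n=1$ this is part of \'etale descent for linear categories \cite[\S D.3]{SAG}. Suppose that (2) holds for $n$. Passing to left adjoints in the descent diagram writes $\cV_n(R)$ as a colimit, in $\cV_{n+1}(R)$, of objects that admit $\cV_n(R')$-module structures. Hence tensoring with $\cV_n(R')$ is conservative on $\cV_{n+1}(R)$.
\end{proof}

Every stack is a countable colimit of affines in \'etale sheaves, and countable limits in $\PR$ are computed on underlying categories. For this reason all the pullbacks and pushforwards below are morphisms in $\PR$, and all sums of invertible objects are $\aleph_1$-compact. We will not mention size again.

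\begin{definition}
Let $n\geq1$ and $\cL\in\cV_n(X\times Y)$. We write $\sum_{x\in X}\cL(x,y)\in\cV_n(Y)$ for the image of $\cL$ under $(X\times Y\to Y)_\sharp$. If $0:\pt\to Y$ is a base point, we write $\delta=0_\sharp\unit$.
\end{definition}

Base change and the projection formula justify the usual manipulations: substituting parameters, pulling out constant factors, and $\sum_y\delta(y)\otimes\cL(y)\simeq\cL(0)$. If $X$ is a space, the sum is the colimit of a local system. In that case it also makes sense for $n=0$, and over any $E_\infty$-ring.

\begin{lemma}\label{lem.sections}
Let $\cL\in\cV_n(X)$.
\begin{enumerate}
\item Suppose that $n\geq2$, or that $n=1$ and $X$ is a $\pi$-finite space. Then $\sum_X\cL\simeq\Gamma(X,\cL)$, and the map on sums induced by $f:X'\to X$ is $f_\sharp$.
\item Suppose that $n=1$ and $X$ is a smooth projective variety. Then $\sum_X\unit\simeq\QCoh(X)$, and the induced maps are the $f_*$.
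\end{enumerate}
These statements hold over any affine base. In both cases, the morphism $\sum_X\unit\to\sum_Y\unit$ adjoint to a section $K\in\Gamma(X,\sum_Y\unit)=\cV_{n-1}(X\times Y)$ is the integral transform with kernel $K$.
\end{lemma}

\begin{proof}
Let $p:X\to\pt$ and $\cD\in\cV_n$. Composition with $p_\sharp:\Gamma(X,p^*\cD)\to\cD$ gives a map
$$\Map(\cL,p^*\cD)\longrightarrow\Map(\Gamma(X,\cL),\cD).$$
It is natural in $X$, since linear functors commute with the $f_\sharp$. For affine $X$ it is an equivalence by the Frobenius property. Both sides send colimits in $X$ to limits, because a limit of presentable categories along right adjoints is their colimit along the left adjoints. This proves (1); for a space one uses points in place of affines.

For (2), use $p_*$ in place of $p_\sharp$. The displayed map is then an equivalence because $\Gamma(X,p^*\cD)\simeq\QCoh(X)\otimes\cD$ and $\QCoh(X)$ is self-dual under $p_*(-\otimes-)$ \cite{BZFN}. The last assertion is the formula for the displayed map.
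\end{proof}

\section{Orthogonality of characters}\label{sec.orth}

We regard commutative algebraic groups as \'etale sheaves of connective $\bZ$-modules on affines, so that $\rB^jH$ underlies $H[j]$. The map $\Gm\to\mathrm{gl}_1$ and descent give a map of sheaves of spectra $\Gm[n+1]\to\pic\cV_n$. A map $X\to\rB^{n+1}\Gm$ therefore defines an invertible object of $\cV_n(X)$, and sums of maps become tensor products.

We use two kinds of pairings $H\otimes H'\to\Gm[e]$:
\begin{itemize}
\item a perfect pairing of finite abelian groups, with $e=0$;
\item the Poincar\'e biextension of an elliptic curve $H=H'=E$, with $e=1$.
\end{itemize}
For the second, recall that biextensions of $H\times H'$ by $\Gm$ are classified by $\Ext^1(H\otimes H',\Gm)$ \cite[Expos\'e VII]{SGA7}. We apply this on the \'etale site of smooth affines and then take left Kan extension to all affines. That functor preserves colimits, finite products and smooth schemes.

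For $a,b\geq0$, shifting the pairing gives an invertible object
$$\langle x,y\rangle\in\cV_n(\rB^aH\times\rB^bH'),\qquad n=a+b+e-1,$$
which is multiplicative in each variable. We call $n$ the \emph{level}.

\begin{proposition}\label{prop.orth}
At every level $n\geq1$ we have
$$\sum_{x\in\rB^aH}\langle x,y\rangle\simeq\delta(y)\quad\text{in }\cV_n(\rB^bH').$$
The same holds for the inverse pairing, and with the roles of $H$ and $H'$ exchanged.
\end{proposition}

\begin{proof}
The substitution $x\mapsto-x$ handles the inverse pairing, and the argument below is symmetric in $H$ and $H'$.

\textbf{The case $b=0$.} Fix an affine $U\to H'$ and put $U_0=U\times_{H'}\{0\}$. Let $S_n$ and $\delta_n$ be the restrictions to $U$ of the two sides at level $n$. Since $U_0\to U$ is affine, $\delta_n=\cV_{n-1}(U_0)$ is also the image of $\unit$ under the right adjoint to pullback. The pairing is trivial over $U_0$, so the counit $\sum\unit\to\unit$ there defines a map $\varepsilon_n:S_n\to\delta_n$, natural in $U$. We show by induction that it is an equivalence.

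For finite groups we start at $n=0$. There the claim is that the homology of $\rB H$ with coefficients in a character is $\bC$ for the trivial character and zero for the others.

For $E$ we start at $n=1$. Writing $\rB E=\colim E^{\bullet}$ and using Lemma~\ref{lem.sections}(2), we get the bar construction
$$S_1\simeq\Mod_\bC\otimes_{(\QCoh(E),\star)}\QCoh(U),$$
where $\star$ is convolution. The action on $\QCoh(U)$ is through the monoidal Fourier--Mukai functor $(\QCoh(E),\star)\to(\QCoh(E),\otimes)$ followed by pullback to $U$. The action on $\Mod_\bC$ is the same with $\{0\}$ in place of $U$. The Fourier--Mukai functor is an equivalence \cite{Mukai}. So $\varepsilon_1$ is the canonical functor $\QCoh(\{0\})\otimes_{\QCoh(E)}\QCoh(U)\to\QCoh(U_0)$, which is an equivalence \cite{BZFN}.

For the inductive step, let $S_n$ be a sum over $G=\rB^aH$. By Lemma~\ref{lem.sections}(1), $S_{n+1}$ is a category of sections over $\rB G\times U$. Pullback to the base point of $\rB G$ is conservative and preserves colimits. Hence $S_{n+1}$ is monadic over $\cV_n(U)$, and by base change its monad is $S_n\otimes-$. The category $\delta_{n+1}=\cV_n(U_0)$ is also monadic over $\cV_n(U)$, with monad $\delta_n\otimes-$. The functor $\varepsilon_{n+1}$ restricts to $U_0$ and then sums over $\rB G$. So it commutes with the two free functors, and the induced map of monads restricts to $U_0$ and applies the counit $\sum_G\unit\to\unit$. That map is $\varepsilon_n$. Therefore $\varepsilon_{n+1}$ is an equivalence \cite[Corollary 4.7.3.16]{HA}.

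\textbf{The case $b\geq1$.} We use induction on the level. We first claim that the Fourier transform
$$\Phi:\cV_{n-1}(\rB^{b-1}H')\longrightarrow\cV_{n-1}(\rB^aH),$$
with kernel the pairing at level $n-1$, is an equivalence. For $n=1$ this is Mukai's theorem or the character theory of finite abelian groups. For $n\geq 2$, compose $\Phi$ with the transform in the other direction whose kernel is the inverse pairing. By induction the two composites have kernels
$$\sum_x\langle x,y-y'\rangle\simeq\delta(y-y'),\qquad\sum_y\langle x-x',y\rangle\simeq\delta(x-x').$$
By base change each of these is $\Delta_\sharp\unit$, the kernel of the identity. This proves the claim.

Now let $M=\sum_x\langle x,y\rangle\in\cV_n(\rB^bH')$. Its fiber at the base point is $0^*M=\cV_{n-1}(\rB^aH)$. The constant sheaf is a morphism $\unit\to0^*M$, which is adjoint to a morphism $\delta\to M$. By descent, this is an equivalence if its fiber
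$$0^*\delta=\sum_{\rB^{b-1}H'}\unit\longrightarrow 0^*M$$
is one. The fiber is adjoint to the family obtained by transporting the constant sheaf around the loops $y\in\rB^{b-1}H'$. Transport around $y$ is multiplication by $\langle-,y\rangle$. By Lemma~\ref{lem.sections} the fiber is therefore $\Phi$.
\end{proof}

\section{Quadratic functions and their Gauss sums}\label{sec.gauss}

We work either with complexes of abelian groups or with complexes of sheaves. For a coefficient complex $M$, define spectra
$$\sB(X,Y)=\operatorname{map}(X\otimes Y,M),\qquad\sQ(X)=\sB(X,X)_{hC_2}.$$
Unless a subscript says otherwise, $M$ is $\bC^\times$ for groups and $\Gm$ for sheaves. The two conventions agree on constant sheaves. We use the following standard properties.
\begin{itemize}
\item There is a \emph{polarization} $\sQ(X)\to\sB(X,X)$, which sends the class of a pairing to the sum of the pairing and its transpose.
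\item We have $\sQ(X\oplus Y)\simeq\sQ(X)\oplus\sQ(Y)\oplus\sB(X,Y)$. The pullback of $q\in\sQ(X)$ along addition has components $q$, $q$, and the polarization of $q$.
\item Since $m$ is even, $C_2$ acts trivially on $\bZ[m]\otimes\bZ[m]$. Hence $\sQ_M(X)\simeq\sQ_{M[2m]}(X[m])$. Restriction of pairings to the diagonal is $C_2$-invariant, so a point of $\sQ(X)$ gives a pointed map $\Omega^\infty(X[m])\to\rB^{2m}\Gm$. This construction is additive and natural in $X$.
\end{itemize}

Let $K\xrightarrow{\varphi}N\to P$ be a fiber sequence, and put
$$\sR=\sR(K\to N)=\sQ(K)\times_{\sB(K,K)}\sB(K,N).$$
We identify $N\times_PN$ with $N\oplus K$ so that the projections are $d_0(y,z)=y$ and $d_1(y,z)=y+\varphi z$.

\begin{lemma}\label{lem.boundary}
There is a natural fiber sequence $\sQ(P)\to\sQ(N)\to\sR$. Thus a class $r\in\pi_1\sR$, with components $\psi\in\pi_1\sQ(K)$ and $\beta\in\pi_1\sB(K,N)$, determines a point $\partial r$ of $\sQ(P)$ and a null-homotopy $h$ of its pullback to $N$. The difference of $d_1^*h$ and $d_0^*h$ is
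$$\pm(0,\psi,\beta)\in\pi_1\sQ(N)\oplus\pi_1\sQ(K)\oplus\pi_1\sB(K,N)=\pi_1\sQ(N\oplus K).$$
\end{lemma}

\begin{proof}
The fiber sequence is standard \cite[\S1.1]{CDH}. Indeed, $\sB(P,P)$ is the fiber of the map from $\sB(N,N)$ to $\sB(K,N)\times_{\sB(K,K)}\sB(N,K)$. As a $C_2$-spectrum the target is the pullback of $\sB(K,K)\to\operatorname{Ind}\sB(K,K)\leftarrow\operatorname{Ind}\sB(K,N)$. Now take homotopy orbits.

Let $\gamma$ be the difference. Its first component vanishes, because $d_0=d_1$ on the diagonal. The fiber of $N\oplus K\to P$ is $\varphi\oplus\id:K\oplus K\to N\oplus K$, and $d_0$ and $d_1$ induce $(x,z)\mapsto x$ and $(x,z)\mapsto x+z$ on fibers. By naturality, the image of $\gamma$ in $\pi_1\sR(K\oplus K\to N\oplus K)$ is $\pm(d_1^*r-d_0^*r)$. Project to $\sQ(0\oplus K)$ and to $\sB(0\oplus K,N\oplus0)$. These projections take $\gamma$ to its second and third components, take $d_1^*r$ to $\psi$ and $\beta$, and kill $d_0^*r$.
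\end{proof}

\begin{lemma}\label{lem.forms}
For a finite abelian group $F$, pullback along homomorphisms $\bZ\to F$ identifies $\pi_0\sQ(F)$ with the group of quadratic forms $F\to\bC^\times$.
\end{lemma}

\begin{proof}
Choose a resolution $0\to\Lambda\to\Lambda'\to F\to0$ by lattices. The spectra $\sB$ of lattices are discrete, and $\pi_0\sQ$ of a lattice is its group of quadratic forms. Moreover $\pi_1\sQ(\Lambda)=(\bC^\times/\text{squares})^{\rank\Lambda}=0$. Hence $\pi_1\sR(\Lambda\to\Lambda')=0$, and $\pi_0\sR$ embeds in $\pi_0\sQ(\Lambda)\oplus\pi_0\sB(\Lambda,\Lambda')$. By Lemma~\ref{lem.boundary}, $\pi_0\sQ(F)$ consists of the forms on $\Lambda'$ that are trivial on $\Lambda$ and whose polarization is trivial on $\Lambda\times\Lambda'$. These are the forms on $F$.
\end{proof}

\begin{definition}
For a metric group $(F,q)$, the \emph{Pontryagin square} $\alpha_q:\rB^mF\to\rB^{2m}\Gm$ is the map attached to $q\in\pi_0\sQ(F)$. We regard it as an invertible object of $\cV_d(\rB^mF)$, and put $T(F,q)=\sum_{\rB^mF}\alpha_q\in\cV_d$.
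\end{definition}

If $\langle\,,\rangle$ denotes the shifted polarization of $q$, then
\begin{equation}\label{eq.polar}
\alpha_q(y+z)\simeq\alpha_q(y)\otimes\alpha_q(z)\otimes\langle y,z\rangle.
\end{equation}

\begin{proposition}\label{prop.invertible}
The construction $T$ takes orthogonal sums to tensor products. The object $T(F,q)$ is invertible, with inverse $T(F,q^{-1})$.
\end{proposition}

\begin{proof}
A sum of an external product is the product of the sums, which gives the first statement. For the second, substitute $x=y+z$ and use \eqref{eq.polar} and Proposition~\ref{prop.orth}:
\[\sum_{x,y}\alpha_q(x)\otimes\alpha_q(y)^{-1}\simeq\sum_z\alpha_q(z)\otimes\sum_y\langle y,z\rangle\simeq\sum_z\alpha_q(z)\otimes\delta(z)\simeq\unit.\qedhere\]
\end{proof}

Write $T=T(F,q)$ and $Y=\rB^mF$, so that $T=\Gamma(Y,\alpha_q)$. A \emph{boundary datum} is a map of stacks $i:Z\to Y$ with a trivialization of $i^*\alpha_q$. With $p:Z\to\pt$, it gives morphisms
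$$w_Z=i_\sharp p^*:\unit\to T,\qquad w'_Z=p_\sharp i^*:T\to\unit$$
in $\cV_d$. For two boundary data, the ratio of the trivializations is an invertible object $\gamma\in\cV_{d-1}(Z\times_YZ')$. Base change gives
\begin{equation}\label{eq.strip}
w'_{Z'}\circ w_Z\simeq\sum_{Z\times_YZ'}\gamma\ \in\ \cV_{d-1}.
\end{equation}

\begin{lemma}\label{lem.criterion}
If $\sum_{Z\times_YZ}\gamma\simeq\unit$, then $w_Z$ and $w'_Z$ are inverse equivalences.
\end{lemma}

\begin{proof}
Work in the homotopy category, where $w'w=\id$ by \eqref{eq.strip}. Since $T$ is invertible, $ww'=s\cdot\id_T$ for some endomorphism $s$ of $\unit$. Then $\id=w'ww'w=s\cdot w'w=s$.
\end{proof}

If $Z$ is a $\pi$-finite space, \eqref{eq.strip} and Lemma~\ref{lem.criterion} hold with the same proofs over any $E_\infty$-algebra over $\bC$.

\section{Finite and elliptic Lagrangians}\label{sec.lagr}

We apply Lemma~\ref{lem.criterion} twice. The first application is to subgroups of $F$.

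\begin{proposition}\label{prop.finite}
Let $R$ be $\bC$ or $\bC[u^{\pm1}]$. Let $S\subset F$ be a subgroup with $S=S^\perp$, and suppose that the restriction $\rB^mS\to\Pic\cV_d(R)$ of $\alpha_q$ is null-homotopic. Then $T(F,q)\simeq\unit$ over $R$. In particular $T(F,q)\simeq\unit$ over $\bC$ if $S=S^\perp$ and $q|_S=1$.
\end{proposition}

\begin{proof}
Choose a null-homotopy, making $Z=\rB^mS$ a boundary datum. We have $Z\times_YZ\simeq Z\times Z'$ with $Z'=\rB^{m-1}(F/S)$. The map $\gamma:Z\times Z'\to\Pic\cV_{d-1}(R)$ is trivial on the diagonal $Z\times\{0\}$. Since the target is an infinite loop space, we can write
$$\gamma(y,z)\simeq\gamma(0,z)\otimes\gamma_1(y,z),$$
where $\gamma_1$ is a pointed map on $Z\wedge Z'$.

This smash product is $(d-1)$-connected, its reduced homology groups are finite, and $H_d=S\otimes F/S$. The target has $\pi_d=\bC^\times$, and its higher homotopy groups are rational vector spaces. So $\gamma_1$ is classified by a homomorphism $S\otimes F/S\to\bC^\times$.

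To compute it, pull back along the map $Z\times\Omega Y\to Z\times Z'$ induced by $F\to F/S$. The two projections to $Z$ then agree, so the chosen null-homotopy cancels. What remains at $(y,\ell)$ is the holonomy of $\alpha_q$ around the loop $y+\ell$. By \eqref{eq.polar}, its cross term is the polarization of $q$ on $S\times F$, up to inversion. Hence $\gamma_1$ is the shift of a perfect pairing between $S$ and $F/S$. Proposition~\ref{prop.orth} gives $\sum_{y,z}\gamma\simeq\sum_z\gamma(0,z)\otimes\delta(z)\simeq\unit$, and Lemma~\ref{lem.criterion} applies. The last assertion follows from Lemma~\ref{lem.forms}.
\end{proof}

The second application is the heart of the paper.

\begin{proposition}\label{prop.elliptic}
If $L$ is a definite even lattice of rank two, then $T(L)\simeq\unit$.
\end{proposition}

\begin{proof}
\textbf{The curve.} In a basis of $L$, write $\frac12x\cdot x=ax_1^2+bx_1x_2+cx_2^2$ and $x\wedge y=x_1y_2-x_2y_1$. Define an endomorphism of $L$ by
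$$\omega(x_1,x_2)=(-cx_2,\ ax_1+bx_2).$$
It satisfies $\omega^2-b\omega+ac=0$, and $b^2-4ac<0$. So $\bR[\omega]\cong\bC$ makes $E=(L\otimes\bR)/L$ into an elliptic curve on which $\omega$ acts. Put $\bar\omega=b-\omega$ and $\varphi=\omega-\bar\omega$. Direct calculation gives
\begin{equation}\label{eq.lattice}
x\wedge\omega x=\tfrac12x\cdot x,\qquad x\wedge\omega y+y\wedge\omega x=x\wedge\varphi y=x\cdot y.
\end{equation}
Thus $\varphi^{-1}L=L^\vee$, and the isogeny $\varphi$ has kernel $F=F_L$. With $K=N=E[-1]$ we have a fiber sequence of sheaves
$$K\xrightarrow{\ \varphi\ }N\longrightarrow F.$$

\textbf{Restriction to torsion points.} Let $I=(\bQ/\bZ)[-1]$ be the fiber of $\bZ\to\bQ$. Then $I\otimes I\simeq I$, $I\otimes F\simeq F$ and $\operatorname{map}(I,\bZ)\simeq\widehat\bZ$. The torsion points of $E$ give a map to the sequence above from the constant sequence
$$K_0=I\otimes L\longrightarrow N_0=I\otimes L^\vee\longrightarrow F,$$
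where $\varphi$ identifies $L^\vee$ with the period lattice of the second copy of $E$. On torsion complexes, the maps of coefficients $\bC^\times\xleftarrow{\exp(2\pi i\,\cdot)}\bQ/\bZ\to\bZ[1]$ induce equivalences on $\sB$, $\sQ$ and $\sR$. So $\sB(K_0,K_0)$ and $\sB(K_0,N_0)$ are concentrated in degree one, where they are
$$\Hom(L\otimes L,\widehat\bZ)\quad\text{and}\quad\Hom(L\otimes L^\vee,\widehat\bZ).$$
The group $C_2$ acts on the first by transposition.

\textbf{The boundary datum.} Let $\beta\in\pi_1\sB(K,N)=\Ext^1(E\otimes E,\Gm)$ be the Poincar\'e biextension. Its restriction to torsion points is the Weil pairing, which is $\pm x\wedge y$ (see \cite[\S10.2]{Del} and \cite[\S24]{Mum}). Replace $\beta$ by $-\beta$ if necessary so that the sign is $+$. Every biextension of $E\times E$ is $\beta\circ(1\otimes f)$ for a unique $f\in\End(E)$ \cite[Expos\'e VII]{SGA7}, and this restricts to $x\wedge fy$. So a biextension is determined by its restriction to torsion points.

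Let $\psi\in\pi_1\sQ(K)$ be the class of $\beta\circ(1\otimes\omega)$. By \eqref{eq.lattice} its polarization is $\beta\circ(1\otimes\varphi)$. Hence $\psi$ and $\beta$ are the components of some $r\in\pi_1\sR(K\to N)$. By Lemmas~\ref{lem.boundary} and~\ref{lem.forms}, we obtain a quadratic form $q=\partial r$ on $F$ and a trivialization of $\alpha_q$ on
$$Z=\Omega^\infty(N[m])=\rB^{m-1}E.$$

\textbf{The form $q$ is $q_L^{\pm1}$.} By naturality we can compute $\partial r$ from the restriction $r_0\in\pi_1\sR(K_0\to N_0)$ of $r$. The group $\pi_1\sQ(K_0)$ consists of the $\widehat\bZ$-valued quadratic forms on $L$. These are determined by their polarizations, as $\widehat\bZ$ is torsion-free. Since also $\pi_2\sB(K_0,K_0)=0$, the class $r_0$ is determined by its component in $\Hom(L\otimes L^\vee,\widehat\bZ)$. By \eqref{eq.lattice} that component is $x\cdot y$.

Let $r_L\in\pi_0\sR_\bZ(L\to L^\vee)$ have components $\frac12x\cdot x$ and $x\cdot y$. We have just shown that $r_0$ is its pullback along $I\to\bZ$. So, up to sign, $q$ is the class
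$$\partial r_L\in\pi_{-1}\sQ_\bZ(F)\cong\pi_0\sQ_{\bQ/\bZ}(F).$$
Consider the $3\times3$ diagram whose rows are the fiber sequences $\sQ_M(F)\to\sQ_M(L^\vee)\to\sR_M(L\to L^\vee)$ for $M=\bZ$, $\bQ$, $\bQ/\bZ$. Here $\sQ_\bQ(F)=0$. Hence the pullback of $\partial r_L$ to $L^\vee$ is, up to sign, the image of $r_L$ under
$$\sR_\bZ\longrightarrow\sR_\bQ\xleftarrow{\ \sim\ }\sQ_\bQ(L^\vee)\longrightarrow\sQ_{\bQ/\bZ}(L^\vee).$$
That image is $\frac12x\cdot x\bmod\bZ$. So $q=q_L^{\pm1}$. Replacing $r$ by $-r$ if necessary, we may assume $q=q_L$.

\textbf{The sum.} We have $Z\times_YZ\simeq\rB^{m-1}E\times\rB^{m-1}E$. By Lemma~\ref{lem.boundary}, the ratio of the two trivializations is
\begin{equation}\label{eq.gamma}
\gamma(y,z)\simeq\bigl(\cP(z,\omega z)\otimes\cP(z,y)\bigr)^{\pm1},
\end{equation}
where $\cP$ is the pairing of Section~\ref{sec.orth} at level $2m-2=d-1$. Proposition~\ref{prop.orth} gives
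$$\sum_{y,z}\gamma(y,z)\simeq\sum_z\cP(z,\omega z)^{\pm1}\otimes\delta(z)\simeq\unit.$$
By Lemma~\ref{lem.criterion}, $w'_Z:T(L)\to\unit$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.twist}]
Let $L'\subset L$ have finite index. The diagonal image of $L^\vee/L'$ in $(F_{L'},q_{L'})\oplus(F_L,q_L^{-1})$ is isotropic. Its order is $|F_L|\,[L:L']$, the square root of the order of the ambient group. Propositions~\ref{prop.finite} and~\ref{prop.invertible} therefore give $T(L')\simeq T(L)$.

For a nonzero integer $a$, let $t_a$ be the Gauss sum of the rank one lattice with Gram matrix $(2a)$. Every $L$ has a sublattice of finite index with an orthogonal basis, so $T(L)$ is a product of $\rank L$ objects $t_a$. Proposition~\ref{prop.elliptic} says that $t_a\otimes t_b\simeq\unit$ for all $a,b>0$. So these $t_a$ are all equivalent to $\tau_k:=t_1$, and $\tau_k^{\otimes2}\simeq\unit$. Also $t_{-a}\simeq t_a^{-1}\simeq\tau_k$. This proves the formula for $T(L)$. The Gram matrix of $L$ is alternating modulo $2$, so it has even rank over $\mathbb F_2$. Hence $\dim F_L/2F_L\equiv\rank L\pmod 2$, which gives the reformulation.

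Now let $k$ be odd, so that $m\equiv2\pmod4$. Since the symmetry of $\bC[2]^{\otimes 2}$ is trivial, there is a map of spectra $H\bZ\to\pic(\bC)$ with $1\mapsto\bC[2]$. Its Thom algebra is $R=\bC[u^{\pm1}]$, so its cofiber maps to $\pic(R)$. The cofiber has $\pi_0=\bZ/2$ and $\pi_1=\bC^\times$. Its $k$-invariant is $(-1)^{\mathrm{Sq}^2}$, because the symmetry of $\bC[1]^{\otimes2}$ is $-1$. Thus every class of the form $(-1)^{\mathrm{Sq}^2y}\in H^{2m}(-;\bC^\times)$ becomes null in $\Pic\cV_d(R)$. Classes of the form $(-1)^{\mathrm{Sq}^1y}$ vanish already, since $\bZ/2\to\bC^\times$ factors through $\bZ/4$.

We have $\tau_k\simeq t_2$, the Gauss sum of $F=\bZ/4$ with $q(x)=\exp(2\pi ix^2/8)$. The subgroup $S=2F$ satisfies $S=S^\perp$, and $q|_S$ is the diagonal of the nontrivial bilinear form on $\bZ/2$. So the restriction of $\alpha_q$ to $\rB^mS$ is $(-1)^{\iota^2}$, where $\iota$ is the fundamental class. By the Adem relations,
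$$\iota^2=\mathrm{Sq}^m\iota=\mathrm{Sq}^2\mathrm{Sq}^{m-2}\iota+\mathrm{Sq}^1\mathrm{Sq}^{m-2}\mathrm{Sq}^1\iota.$$
This restriction is therefore null over $R$, and Proposition~\ref{prop.finite} finishes the proof.
\end{proof}

\section{Fully extended field theories}\label{sec.qft}

Following \cite{JFS}, a morphism is \emph{$1$-times right-adjunctible} if it has a right adjoint. It is \emph{$n$-times right-adjunctible} if in addition the unit and counit are $(n-1)$-times right-adjunctible. We use three results from that paper.
\begin{itemize}
\item An object is $n$-dualizable if and only if it has a dual and its evaluation and coevaluation are $(n-1)$-times right-adjunctible \cite[Corollary 7.12]{JFS}.
\item Assuming the Cobordism Hypothesis, oplax twisted field theories on $\Bord_n^{\mathrm{fr}}$ are classified by $n$-times right-adjunctible morphisms between $n$-dualizable objects \cite[Corollary 7.7]{JFS}.
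\item On any symmetric monoidal $(\infty,n)$-category, lax trivially-twisted theories valued in a symmetric monoidal $(\infty,n+1)$-category $\mathcal C$ are equivalent to absolute theories valued in $\Omega\mathcal C$ \cite[Theorem 7.4]{JFS}.
\end{itemize}

\begin{proposition}\label{prop.adj}
Let $n\geq1$, let $f:X\to Y$ be a map of $\pi$-finite spaces, and let $\alpha:Y\to\rB^{n+1}\bC^\times$. Then the morphism $\sum_Xf^*\alpha\to\sum_Y\alpha$ is $n$-times right-adjunctible in $n\PR$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.sections} the morphism is $f_\sharp:\Gamma(X,\alpha)\to\Gamma(Y,\alpha)$. Its right adjoint $f^*$ is linear and preserves colimits, so it is a right adjoint in $n\PR$. This settles $n=1$.

Let $n\geq2$. Since $\Gamma(X,\alpha)$ is both the colimit and the limit of the local system $f^*\alpha$, its $(\infty,n)$-category of endomorphisms is the limit, over $(x,x')\in X\times X$, of $\Hom(\alpha(fx),\alpha(fx'))\simeq(n-1)\PR$. The same holds for $Y$. By base change, the components of the unit $\id\to f^*f_\sharp$ and of the counit $f_\sharp f^*\to\id$ are the maps on sums induced by
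$$\{x\}\times_X\{x'\}\to\{fx\}\times_Y\{fx'\}\qquad\text{and}\qquad\{y\}\times_YX\times_Y\{y'\}\to\{y\}\times_Y\{y'\}.$$
In both cases the summand is the holonomy of $\alpha$, a map from the target to $\rB^n\bC^\times$. By induction these components are $(n-1)$-times right-adjunctible. Adjunction data are unique up to contractible choice, so in a limit indexed by a space adjunctibility can be checked on components. Hence the unit and counit are $(n-1)$-times right-adjunctible.
\end{proof}

In particular $D_L=w_{\pt}:\unit\to T(L)$ is $d$-times right-adjunctible. Its target is invertible, so $D_L$ classifies an oplax twisted field theory, as stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm.point}]
Let $t:T(L)\to\unit$ be an equivalence, as provided by Theorem~\ref{thm.twist}. The composite $X_L=t\circ D_L$ is a $d$-times right-adjunctible endomorphism of $\unit\in d\PR$. Composition of such endomorphisms is the tensor product of $(d-1)\PR$. So a right adjoint of $X_L$ is a dual $X_L^\vee$, and the unit and counit are the coevaluation and evaluation. These are $(d-1)$-times right-adjunctible. Therefore $X_L$ is $d$-dualizable in the $(\infty,d)$-category $(d-1)\PR$, which is (1).

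The right adjoint of $D_L$ is $w'_{\pt}$. Hence $X_L^\vee\otimes X_L\simeq w'_{\pt}\circ t^{-1}\circ t\circ w_{\pt}$, and (2) is \eqref{eq.strip} for $Z=Z'=\pt$. Both arguments apply over $\bC[u^{\pm1}]$ whenever $T(L)$ is trivial there.

For (3), take $t=w'_Z$ with $Z=\rB^{m-1}E$ as in Proposition~\ref{prop.elliptic}. By \eqref{eq.strip}, $X_L$ is a sum over $\pt\times_YZ\simeq\rB^{m-1}E$. The summand is the restriction of \eqref{eq.gamma} to $y=0$, which is $\cP(z,\omega z)^{\pm1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.qft}]
The first statement is the Cobordism Hypothesis applied to $X_L$. The Cobordism Hypothesis also turns $T(L)\simeq\unit$ into an equivalence between the twist $\Bord_d^{\mathrm{fr}}\to d\PR$ and the trivial twist. Pull this equivalence back to $\Bord^{\mathcal G}$ and apply \cite[Theorem 7.4]{JFS}.
\end{proof}

\begin{thebibliography}{CDH+23}

\bibitem[Aok25]{Aoki} K.~Aoki, \emph{Higher presentable categories and limits}, preprint, 2025.

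\bibitem[BCSY24]{BCSY} T.~Barthel, S.~Carmeli, T.~Schlank and L.~Yanovski, \emph{The chromatic Fourier transform}, Forum Math. Pi \textbf{12} (2024).

\bibitem[BFN10]{BZFN} D.~Ben-Zvi, J.~Francis and D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[CDH+23]{CDH} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \emph{Hermitian K-theory for stable $\infty$-categories I: Foundations}, Selecta Math. \textbf{29} (2023).

\bibitem[Dat10]{Datta} S.~Datta, \emph{Metric groups attached to skew-symmetric biextensions}, Transform. Groups \textbf{15} (2010).

\bibitem[DMNO13]{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych and V.~Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. \textbf{677} (2013).

\bibitem[Del74]{Del} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974).

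\bibitem[FSS13]{FSS} D.~Fiorenza, H.~Sati and U.~Schreiber, \emph{Extended higher cup-product Chern--Simons theories}, J. Geom. Phys. \textbf{74} (2013).

\bibitem[FHLT10]{FHLT} D.~Freed, M.~Hopkins, J.~Lurie and C.~Teleman, \emph{Topological quantum field theories from compact Lie groups}, in: A celebration of the mathematical legacy of Raoul Bott, Amer. Math. Soc., 2010.

\bibitem[FST26]{FST} D.~Freed, C.~Scheimbauer and C.~Teleman, \emph{Fully local Reshetikhin--Turaev theories}, arXiv:2601.05518.

\bibitem[FT14]{FT14} D.~Freed and C.~Teleman, \emph{Relative quantum field theory}, Comm. Math. Phys. \textbf{326} (2014).

\bibitem[FT21]{FT21} D.~Freed and C.~Teleman, \emph{Gapped boundary theories in three dimensions}, Comm. Math. Phys. \textbf{388} (2021).

\bibitem[SGA7]{SGA7} A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

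\bibitem[Hen17]{Hen} A.~Henriques, \emph{What Chern--Simons theory assigns to a point}, Proc. Natl. Acad. Sci. USA \textbf{114} (2017).

\bibitem[HS05]{HS} M.~Hopkins and I.~Singer, \emph{Quadratic functions in geometry, topology, and M-theory}, J. Differential Geom. \textbf{70} (2005).

\bibitem[JS17]{JFS} T.~Johnson-Freyd and C.~Scheimbauer, \emph{(Op)lax natural transformations, twisted quantum field theories, and ``even higher'' Morita categories}, Adv. Math. \textbf{307} (2017).

\bibitem[KS11]{KS} A.~Kapustin and N.~Saulina, \emph{Topological boundary conditions in abelian Chern--Simons theory}, Nuclear Phys. B \textbf{845} (2011).

\bibitem[Lur09]{Lur09} J.~Lurie, \emph{On the classification of topological field theories}, Current Developments in Mathematics 2008, Int. Press, 2009.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral Algebraic Geometry}, 2018.

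\bibitem[Mon16]{Mon} S.~Monnier, \emph{Topological field theories on manifolds with Wu structures}, arXiv:1607.01396.

\bibitem[Muk81]{Mukai} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981).

\bibitem[Mum70]{Mum} D.~Mumford, \emph{Abelian Varieties}, Oxford Univ. Press, 1970.

\bibitem[Pol96]{Pol} A.~Polishchuk, \emph{Symplectic biextensions and a generalization of the Fourier--Mukai transform}, Math. Res. Lett. \textbf{3} (1996).

\bibitem[Ran81]{Ran} A.~Ranicki, \emph{Exact Sequences in the Algebraic Theory of Surgery}, Princeton Univ. Press, 1981.

\bibitem[RC25]{RC} J.~E.~Rodr\'iguez Camargo, \emph{Cartier duality for gerbes of vector bundles}, arXiv:2512.24967.

\bibitem[Ste20]{St20} G.~Stefanich, \emph{Presentable $(\infty,n)$-categories}, arXiv:2011.03035.

\bibitem[Ste25]{St25} G.~Stefanich, \emph{Categorification of sheaf theory}, arXiv:2511.09553.

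\bibitem[Wal06]{Walker} K.~Walker, \emph{TQFTs}, notes, 2006.

\bibitem[Wal63]{Wall} C.~T.~C.~Wall, \emph{Quadratic forms on finite groups, and related topics}, Topology \textbf{2} (1963).

\end{thebibliography}

\end{document}
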